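\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\pfover}{\ \ $\diamond$\medskip}
\newenvironment{named}[1]{\par\medskip\noindent{\bf #1}\ \ \it}{\par\medskip}

\newcommand{\kk}{{\mathbf k}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ldeg}{\stackrel{\rm deg}{\leq}}
\newcommand{\lrk}{\stackrel{\rm rk}{\leq}}
\newcommand{\lmv}{\stackrel{\rm mv}{\leq}}
\newcommand{\lhom}{\stackrel{\rm hom}{\leq}}
\newcommand{\Ea}{{\mathsf E}^{(a)}}
\newcommand{\Eb}{{\mathsf E}^{(b)}}

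\begin{document}

\centerline{\Large\bf BRUHAT ORDER FOR}\vspace{.2em}
\centerline{\Large\bf THREE FLAGS OF FINITE TYPE}
\vspace{1em}
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}\noindent
Magyar, Weyman and Zelevinsky listed the products of partial flag
varieties on which $\GL(V)$ has finitely many orbits. A rank criterion
for the closure order was known for the products of Dynkin type and,
by a theorem of Magyar, for two flags and a line.

We prove such a criterion for the whole list, including the two
remaining infinite series, whose quivers are in general wild. The rank
numbers come from indecomposable configurations of dimension at most
$3$ (at most $4$ and $6$ in types $\mathsf E_7$ and $\mathsf E_8$).
We also show that every degeneration is a limit under a one-parameter
subgroup, and we characterize the minimal degenerations.
\end{abstract}

\section{Introduction}

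\subsection{Three flags}\label{list}

A {\it configuration} $F=(A_\bullet,B_\bullet,C_\bullet)$ is a triple of
partial flags in a vector space $V$ of dimension $n$. The dimension
jumps of the flags are three compositions $\ba,\bb,\bc$ of $n$, with
$p,q,r$ parts, and we call $\bd=(\ba,\bb,\bc)$ the {\it type} of $F$.
The configurations of type $\bd$ form a product of three flag varieties.
If $\GL(V)$ has finitely many orbits on it, then $\bd$ and $F$ are said
to be of {\it finite type}. We write $N\leq M$ when $N$ is a degeneration
of $M$, that is, when $N$ lies in the closure of the orbit of $M$.

Magyar, Weyman and Zelevinsky \cite[Thms.~2.1, 2.2]{mwz} proved that
four nontrivial flags always have infinitely many orbits, and that the
finite types of triples are those below. Here zero parts are omitted and
$p\leq q\leq r$. The last column belongs to our result.
$$
\begin{array}{c|c|c|c}
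\text{class}&(p,q,r)&\text{condition}&h\\ \hline
\mathsf A&(1,q,r)&&1\\
\mathsf D&(2,2,r)&&2\\
\mathsf E_6,\ \mathsf E_7,\ \mathsf E_8&(2,3,3),\ (2,3,4),\ (2,3,5)&&3,\ 4,\ 6\\
\mathsf S&(2,q,r)&\min\ba=1&2\\
\Ea&(2,3,r)&\min\ba=2&3\\
\Eb&(2,3,r)&\min\bb=1&3
\end{array}
$$
They also showed that $N\leq M$ implies
\begin{equation}\label{ineq}
\dim\Hom(I,N)\geq\dim\Hom(I,M)
\end{equation}
for every indecomposable configuration $I$ of finite type
\cite[Prop.~4.5]{mwz}. In the Dynkin classes $\mathsf A$, $\mathsf D$,
$\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$ the converse follows from work
of Bongartz \cite{bo1}. In the other classes they left it open; see also
the introduction of \cite{smirnov}. Magyar \cite{magyar} settled class
$\mathsf S$, two flags and a line, in a stronger form which uses only $I$
of dimension $1$ or $2$. Our aim is to prove this stronger form, and to
describe the covers of the order, in every class.

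\subsection{Bruhat order}\label{intro-order}

Our main result is that {\it in every finite type, $N\leq M$ if and only
if {\rm(\ref{ineq})} holds for the indecomposables $I$ of dimension at
most $h$.} Such $I$ are of finite type, so the converse of
\cite[Prop.~4.5]{mwz} always holds.

In the two new series the criterion is quite concrete. For class $\Ea$,
take a subspace $A$ of codimension two, a flag
$B_1\subset B_2\subset B_3=V$, and any flag $C_\bullet$. Put
\begin{equation}\label{numbers}
\begin{array}{c}
r_{ij}=\dim(B_i\cap C_j),\qquad r^A_{ij}=\dim(A\cap B_i\cap C_j),\\[.4em]
r_{ij,kl}=\dim\{(x,y)\in(B_i\cap C_j)\times(B_k\cap C_l)\mid x+y\in A\}.
\end{array}
\end{equation}
Then $N\leq M$ exactly when each of these numbers is at least as large
for $N$ as for $M$. For class $\Eb$, take any subspace $A$, a pair
$B_1\subset B_2$ with $\dim B_2/B_1=1$, and any flag $C_\bullet$. One such
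configuration degenerates to another exactly when the two configurations
$(A,B_1,C_\bullet)$ and $(A,B_2,C_\bullet)$ of class $\mathsf D$ do so
separately.

The order also has a description by moves. A move replaces two
indecomposable summands $U,W$ of a configuration by a nonsplit extension
of $W$ by $U$. The moves generate the order in every finite type. A move
is a cover exactly when its extension is minimal and the other summands
avoid a certain region. For two flags, this region is the empty
rectangle of the classical Bruhat order.

\subsection{An example}

Let $\bd=((4,2),(2,2,2),(1^6))$, which belongs to $\Ea$ and to no other
class. Fix
$$
B_1=\langle e_5,e_6\rangle,\qquad B_2=\langle e_3,e_4,e_5,e_6\rangle,
\qquad C_j=\langle e_1,\ldots,e_j\rangle .
$$
Let $A$ be the kernel of a map $e_j\mapsto u_j$ to a plane, where each of
$(u_1,u_2)$, $(u_3,u_4)$, $(u_5,u_6)$ is a basis of the plane. Every
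nonzero $B_i\cap C_j$ either maps onto the plane or is one of the lines
$\langle e_1\rangle$, $\langle e_3\rangle$, $\langle e_5\rangle$. Hence
$r_{ij}$ and $r^A_{ij}$ do not depend on the $u_j$. Up to symmetry, the
only numbers that vary are $r_{31,23}$, $r_{31,15}$ and $r_{23,15}$, which
record the pairs among $u_1,u_3,u_5$ that are proportional. So these
configurations fall into five orbits, ordered like the partitions of a
three-element set, and only the third family in (\ref{numbers})
distinguishes them.

\subsection{Structure of the paper}

The theorems are stated in \S\ref{results} and reduced to four chain
lemmas. The two geometric ones are proved in \S\ref{geometry}. In
\S\ref{algebra} we show that if (\ref{ineq}) holds for {\it all} $I$, then
$N$ is an associated graded configuration of $M$. This part does not use
the list in \S\ref{list}. In \S\ref{small} we reduce to small $I$, and in
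\S\ref{minimality} we find the covers.

The plan of comparing a degeneration order, a rank order and a move order
is Magyar's \cite{magyar}. Smirnov \cite{smirnov} carried it out in class
$\mathsf D$. More recently, Colarusso and Evens \cite{ce1,ce2}, building
on Magyar's theorem, embedded the poset for two full flags and a line in
a product of two Bruhat orders on $S_{n+1}$. We do not use these results;
in particular we obtain a new proof of Magyar's rank criterion.

The inequalities (\ref{ineq}) go back to Riedtmann \cite{riedtmann}. With
all modules $I$ allowed, they characterize degenerations for Dynkin and
extended Dynkin quivers (Bongartz \cite{bo1,bo2}) and for
representation-finite algebras (Zwara \cite{zwara}). These theorems do not
reach $\Ea$ and $\Eb$, whose quivers are wild once $r\geq7$. Our
Lemma~\ref{quotient} is modelled on Bongartz's theorem on generic
quotients \cite[\S2]{bo1}, but it assumes only the inequalities and not a
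degeneration. Its proof uses Flanders' observation on maps of maximal rank
\cite{flanders}, and the idea of certifying a rank by a ``shrunk''
subspace \cite{fr,ikqs}. The form of our criterion for covers is close to
Bongartz's analysis of minimal degenerations \cite[\S4]{bo1}.

\section{Results}\label{results}

\subsection{Configurations}

We work over an algebraically closed field $\kk$ of any
characteristic.\footnote{Any infinite field gives the same poset. Each
orbit over $\bar\kk$ contains a $\kk$-point, by the standard forms of
\cite{mwz}; $\kk$-points that are isomorphic over $\bar\kk$ are isomorphic
over $\kk$; and $\GL_n(\kk)$ is dense in $\GL_n(\bar\kk)$.}
Fix $p,q,r$. Let $\cF$ be the category of configurations whose flags have
$p,q,r$ steps, zero jumps being allowed. We write $V(F)$ for the ambient
space of $F$, and $\dim F$ for its dimension. A morphism is a linear map
of ambient spaces that sends each term of each flag into the
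corresponding term. Orbits are the same as isomorphism classes.

A subspace $L\subset V(F)$ gives configurations $F|L$ and $F/L$, by
intersection and by projection. Their types add up to the type of $F$. A
{\it filtration} of $F$ is a chain $0=L_0\subset\cdots\subset L_m=V(F)$.
Its {\it factors} are the $(F|L_i)/L_{i-1}$, and $\gr F$ is their direct
sum. A type $\bd'$ is a {\it summand} of $\bd$ if $\bd-\bd'$ has no
negative entry.

Consider the star-shaped quiver with a central vertex $V$ and three arms,
such as $A_1\to\cdots\to A_{p-1}\to V$. Let $\cR$ be its category of
finite-dimensional representations. Then $\cF$ is the full subcategory of
$\cR$ in which all arrows are injective. It is closed under extensions,
and its short exact sequences are the $0\to F|L\to F\to F/L\to0$. We write
$\Ext$ for $\Ext^1_{\cR}$, and $\hom$, $\ext$ for the dimensions of $\Hom$,
$\Ext$. The functor $\Ext$ is right exact in each variable, and
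$\langle X,F\rangle=\hom(X,F)-\ext(X,F)$ depends only on the dimension
vectors. We use three facts from \cite[Thm.~2.6, Props.~3.2, 3.3]{mwz}.
\begin{itemize}
\item[(F1)] A summand of a finite type is a finite type.
\item[(F2)] If $F\neq0$ is of finite type, then $\langle F,F\rangle\geq1$.
\item[(F3)] If $U$ is indecomposable of finite type, then $\End(U)=\kk$
and $\Ext(U,U)=0$.
\end{itemize}

\subsection{Rank numbers}

Let $\bd$ be a finite type. Choose a class in \S\ref{list} that contains
it, and let $h$ be the corresponding number. A {\it test object} is an
indecomposable $I\in\cF$ with $\dim I\leq h$. Test objects are of finite
type. This is clear in the Dynkin classes. In the others $p=2$ and
$\dim I\leq3$, so $I$ is of class $\mathsf A$ or $\mathsf S$. In particular
there are finitely many test objects up to isomorphism.

For $M,N$ of type $\bd$, write $N\ldeg M$ for the degeneration order, and
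$$
N\lrk M\quad\Longleftrightarrow\quad
\hom(I,N)\geq\hom(I,M)\ \text{ for all test objects }I .
$$

\begin{named}{Rank Theorem}
In every finite type, $N\ldeg M$ if and only if $N\lrk M$.
\end{named}

In class $\mathsf D$, with subspaces $A,B$ and a flag $C_\bullet$, the
numbers $\hom(I,F)$ are the dimensions of $C_j$, $A\cap C_j$, $B\cap C_j$,
$A\cap B\cap C_j$, and of
$$
\{(x,y)\in(A\cap C_j)\times(B\cap C_j)\mid x+y\in C_i\}\qquad(i<j)
$$
(compare \cite{smirnov}). Call them the {\it $\mathsf D$-numbers} of
$(A,B,C_\bullet)$.

\begin{named}{Corollary}
Let $p=2$, $q=3$, and write $A=A_1$. Then $N\ldeg M$ if and only if each
of the following numbers is at least as large for $N$ as for $M$:
\begin{itemize}
\item[\rm(a)] for $\ba=(n-2,2)$, the numbers {\rm(\ref{numbers})};
\item[\rm(b)] for $\bb=(b_1,1,b_3)$, the $\mathsf D$-numbers of
$(A,B_1,C_\bullet)$ and of $(A,B_2,C_\bullet)$;
\item[\rm(c)] for $\bb=(b_1,b_2,1)$, the $\mathsf D$-numbers of
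$(A,B_1,C_\bullet)$ and of its restriction to the hyperplane $B_2$.
\end{itemize}
\end{named}

Passing to annihilators in $V^*$ reverses each composition and preserves
the order. So the Corollary covers all of $\Ea$ and $\Eb$.

\subsection{Simple moves}

Suppose $N\cong U\oplus W\oplus R$ with $U,W$ indecomposable, and let
$0\neq\xi\in\Ext(W,U)$ be the class of $0\to U\to E\to W\to0$. The
{\it move} along $\xi$ replaces $N$ by $E\oplus R$. We write $N\lmv M$ if
a sequence of moves leads from $N$ to $M$.

\begin{named}{Move Theorem}
In every finite type, the following are equivalent:
\begin{itemize}
\item[\rm(1)] $N\ldeg M$;
\item[\rm(2)] $N\lmv M$;
\item[\rm(3)] $N\cong\gr M$ for some filtration of $M$ with
indecomposable factors.
\end{itemize}
In particular, every degeneration of $M$ is isomorphic to the limit of
$M$ under a one-parameter subgroup of $\GL(V)$.
\end{named}

The two {\it defects} of a move are the functions
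$$
\delta_\xi(X)=\hom(X,U\oplus W)-\hom(X,E),\quad\
\delta^*_\xi(X)=\hom(U\oplus W,X)-\hom(E,X).
$$
We call the move {\it simple} if the following hold.
\begin{itemize}
\item[(i)] If $0\neq\eta\in\Ext(W,U)$ and $\delta_\eta\leq\delta_\xi$ on
all test objects, then $\delta_\eta=\delta_\xi$ on all test objects.
\item[(ii)] For every indecomposable summand $X$ of $R$, we have
$\delta_\xi(X)=0$ unless $X\cong W$, and $\delta^*_\xi(X)=0$ unless
$X\cong U$.
\end{itemize}

\begin{named}{Minimality Theorem}
In every finite type, $M$ covers $N$ in the degeneration order if and only
if $M$ is obtained from $N$ by a simple move.
\end{named}

Condition (i) does not involve $R$, and it is automatic when
$\ext(W,U)=1$. Condition (ii) says that a region is empty. For two flags,
let $I_{ij}$ be the line that first appears in $B_i$ and in $C_j$. A move
has $W=I_{i_0j_0}$, $U=I_{i_1j_1}$ and $E=I_{i_0j_1}\oplus I_{i_1j_0}$, with
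$i_0<i_1$ and $j_0<j_1$. Its defects are the indicator functions of
$[i_0,i_1-1]\times[j_0,j_1-1]$ and $[i_0+1,i_1]\times[j_0+1,j_1]$. Thus
(ii) says that $N$ has no summand in the rectangle
$[i_0,i_1]\times[j_0,j_1]$ except at its corners.

We do not list the simple moves of $\Ea$ and $\Eb$ pictorially, as
\cite{magyar} does for $\mathsf S$. Nor do we decide whether (i) forces the
orbit of $U\oplus W$ to have codimension one in the orbit closure of $E$,
as it does in the Dynkin classes \cite{bf}.

\subsection{Strategy of proof}

We use one auxiliary order. For $M,N$ of the same type, write $N\lhom M$
if $\hom(Y,N)\geq\hom(Y,M)$ for all $Y\in\cF$. This trivially implies
$N\lrk M$. In the following chain lemmas, $M$ and $N$ have the same finite
type.

\begin{lemma}\label{chain1}
For any filtration of $M$, the configuration $\gr M$ is a limit of $M$
under a one-parameter subgroup. In particular,
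$N\lmv M\Longrightarrow N\ldeg M$.
\end{lemma}

\begin{lemma}\label{chain2}
$N\ldeg M\Longrightarrow N\lhom M$.
\end{lemma}

\begin{lemma}\label{chain3}
If $N\lhom M$, then $N\cong\gr M$ for some filtration with indecomposable
factors, and $N\lmv M$.
\end{lemma}

\begin{lemma}\label{chain4}
$N\lrk M\Longrightarrow N\lhom M$.
\end{lemma}

Lemmas \ref{chain1}--\ref{chain3} give the Move Theorem and show that
$\ldeg$ and $\lhom$ coincide. Lemma \ref{chain4} then gives the Rank
Theorem.

\section{Geometry of configurations}\label{geometry}

\pf{Proof of Lemma \ref{chain1}}
Choose complements $L_i=L_{i-1}\oplus V_i$, and let $\lambda(t)$ act on
$V_i$ by $t^{-i}$. For $v\in L_i$, the vector $t^i\lambda(t)v$ tends to the
$V_i$-component of $v$ as $t\to0$. Hence for any subspace $G$, the limit
of $\lambda(t)G$ is the direct sum of the projections of $G\cap L_i$ to
$V_i$. Applying this to each term of each flag gives
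$\lambda(t)M\to\gr M$. Finally, the result $E\oplus R$ of a move has a
filtration with factors $U,W,R$. \pfover

\pf{Proof of Lemma \ref{chain2}}
The space $\Hom(Y,F)$ is the kernel of
$$
\Hom_\kk(V(Y),V)\longrightarrow\bigoplus_G\Hom_\kk(G(Y),V/G(F)),
$$
where $G$ runs over the terms of the three flags. As $F$ varies, this is
a map of vector bundles, so the dimension of its kernel is upper
semicontinuous. \pfover

\section{Algebra of configurations}\label{algebra}

We prove Lemma \ref{chain3} by removing one summand of $N$ at a time.
Lemma \ref{sink} chooses the summand, and Lemma \ref{quotient} finds it
inside $M$.

\subsection{Preliminaries}

We need the Auslander--Reiten translation $\tau$ \cite[Ch.~IV, \S2]{ass}.
It is a bijection from the indecomposable non-projectives of $\cR$ to the
indecomposable non-injectives. For indecomposable non-projective $Y$ there
are isomorphisms, natural in $F$,
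\begin{equation}\label{AR}
\Hom(F,\tau Y)\cong\Ext(Y,F)^*,\qquad \Ext(F,\tau Y)\cong\Hom(Y,F)^* .
\end{equation}

Call $T\in\cR$ {\it peripheral} if it vanishes at the central vertex. Then
$\Hom(T,F)=0$ for all $F\in\cF$. The next lemma is standard.

\begin{lemma}\label{prelim}
{\rm(a)} If $F\in\cF$ and $T$ is peripheral, then $\Ext(F,T)=0$. Every
object of $\cR$ is the direct sum of an object of $\cF$ and a peripheral
one.

{\rm(b)} If $F\to F'$ is a morphism in $\cF$ that is onto on ambient
spaces, then $\Ext(Y,F)\to\Ext(Y,F')$ is onto for all $Y\in\cF$.

{\rm(c)} Let $M,N$ have the same type. Then $N\lhom M$ holds if and only
if $\hom(N,Z)\geq\hom(M,Z)$ for all $Z\in\cF$. In that case the same
inequality holds for all $Z\in\cR$.
\end{lemma}

\pf{Proof}
(a) The space $\Ext(F,T)$ is the cokernel of the map
$$
\bigoplus_v\Hom_\kk(F_v,T_v)\to\bigoplus_{v\to u}\Hom_\kk(F_v,T_u),\qquad
(\varphi_v)\mapsto(\varphi_uF_{vu}-T_{vu}\varphi_v).
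$$
Given a target, we can solve for the $\varphi_v$ along each arm, starting
from its outer end, because the $F_{vu}$ are injective. The arrows into
the center impose no condition. Next, for $Z\in\cR$, the images of its
spaces in the central one form a quotient $\bar Z\in\cF$. The kernel is
peripheral, so it splits off.

(b) The cokernel of $F\to F'$ in $\cR$ is peripheral. Apply (a) and right
exactness.

(c) For peripheral $T$ we have $\hom(T,F)=0$ and
$\hom(F,T)=\langle F,T\rangle$. So by (a), on either side it does not
matter whether we test against $\cF$ or $\cR$. Projective $Y$ and
injective $Z$ give equalities. The other indecomposables are paired by
$Z=\tau Y$, and $\hom(F,\tau Y)=\hom(Y,F)-\langle Y,F\rangle$ by
(\ref{AR}). \pfover

\subsection{Choosing a summand}

\begin{lemma}\label{sink}
Every $N\neq0$ of finite type has an indecomposable summand $U$ with
$\Ext(U,N)=0$.
\end{lemma}

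\pf{Proof}
Define a {\it cycle} to be a list of indecomposables $N_1,\ldots,N_m\in\cF$,
indexed modulo $m$, such that $\bigoplus N_i$ is of finite type and
$\Ext(N_i,N_{i+1})\neq0$ for all $i$. If the lemma fails for $N$, then some
of its pairwise non-isomorphic summands form a cycle, by (F1). So it is
enough to show that there are no cycles.

Suppose there are. Take one with $\sum\dim N_i$ minimal and, subject to
this, with $m$ maximal. By (F3), $m\geq2$. Moreover
\begin{equation}\label{chord}
\Ext(N_i,N_j)=0\quad\text{for }j\neq i+1,
\end{equation}
since otherwise $N_j,N_{j+1},\ldots,N_i$ would be a cycle omitting
$N_{i+1}$.

Claim: $\Hom(N_j,N_i)=0$ for $j\neq i$. Suppose $f:N_j\to N_i$ is nonzero.
Call a subspace $L\subset V(N_i)$ {\it null} if $\Ext(N_{i-1},N_i|L)=0$.
The image of $f$ is null, by (\ref{chord}) and Lemma \ref{prelim}(b). The
whole space is not null. So if $L$ is a null subspace of maximal
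dimension, then $I=N_i|L$ and $Q=N_i/L$ are both nonzero. We note two
things.
\begin{itemize}
\item Every indecomposable summand $Q'$ of $Q$ has
$\Ext(N_{i-1},Q')\neq0$. Otherwise its preimage, an extension of $Q'$ by
$I$, would give a larger null subspace.
\item Every indecomposable summand $I'$ of $I$ has $\Ext(Q,I')\neq0$.
Otherwise the projection $I\to I'$ would extend to $N_i$, and $I'$ would
be a proper summand of $N_i$.
\end{itemize}
Since $\Ext(N_i,N_{i+1})\neq0$, some indecomposable summand $X$ of $Q$ or
of $I$ has $\Ext(X,N_{i+1})\neq0$. If $X$ is a summand of $Q$, replace
$N_i$ by $X$. If $X$ is a summand of $I$, replace $N_i$ by the two terms
$Q',X$, where $Q'$ is an indecomposable summand of $Q$ with
$\Ext(Q',X)\neq0$. By (F1) we get a new cycle. In the first case its total
dimension is smaller. In the second it is longer, and its total dimension
is no larger. Both contradict our choice, and the claim follows.

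Now $F=\bigoplus N_i$ has $\hom(F,F)=m$, by the claim and (F3), while
$\ext(F,F)\geq m$. This contradicts (F2). \pfover

\subsection{Removing a summand}

\begin{lemma}\label{quotient}
Let $N=U\oplus N'$ and $M$ have the same finite type, with $U$
indecomposable and $\Ext(U,N)=0$. If $N\lhom M$, then there is a subspace
$L\subset V(M)$ with $M|L\cong U$ and $N'\lhom M/L$.
\end{lemma}

\pf{Proof}
Since $\langle U,M\rangle=\langle U,N\rangle$ and
$\hom(U,M)\leq\hom(U,N)$, we also have $\Ext(U,M)=0$.

\medskip\noindent{\sc step 1}: {\it a generic map.}
For $f\in\Hom(U,M)$ put $M_f=M/f(V(U))$. For $X\in\cF$, the kernel of
$$
f^*:\Hom(M,X)\to\Hom(U,X)
$$
is $\Hom(M_f,X)$. The type of $M_f$ is a summand of that of $M$. So by
(F1) the $M_f$ fall into finitely many isomorphism classes, and some class
$M'$ occurs for a Zariski dense set of $f$. Take $X=M'$. The rank of $f^*$
is constant on this dense set, so its value $\rho$ there is the maximum
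over all of $\Hom(U,M)$. Fix $f$ in the dense set, put $L=f(V(U))$, and
identify $M'$ with $M/L$. We claim that
\begin{equation}\label{factor}
\Hom(U,M')=\Hom(M,M')\circ f .
\end{equation}

Let $\pi:M\to M'$ be the projection. By (F3) and Lemma \ref{prelim}(b),
$\Ext(U,M|L)=0$. So every morphism $U\to M'$ has the form $\pi g$ with
$g\in\Hom(U,M)$. Choose $\varphi_1,\ldots,\varphi_\rho$ such that the
$\varphi_if$ form a basis of the image of $f^*$. As $\pi f=0$, the image
of $(f+tg)^*$ for $t\neq0$ contains
$$
\varphi_1(f+tg),\ \ldots,\ \varphi_\rho(f+tg),\ \pi g .
$$
These $\rho+1$ elements are therefore dependent for all $t\neq0$, hence
also for $t=0$. So $\pi g$ lies in the image of $f^*$, which proves
(\ref{factor}).

\medskip\noindent{\sc step 2}: {\it $\hom(M',X)\leq\hom(N',X)$ for all
$X\in\cF$.}
Let $H\subset\Hom(U,X)$ be the span of the morphisms that factor through
$M'$. For $F\in\cF$ put
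$$
\Phi(F)=\{\varphi\in\Hom(F,X)\mid\varphi\circ\Hom(U,F)\subset H\}.
$$
Every morphism $M\to X$ that factors through $M'$ lies in $\Phi(M)$. So
the map $f^*:\Phi(M)\to H$ is onto, by (\ref{factor}), and its kernel is
all of $\Hom(M',X)$. On the other hand, each element of $\Phi(N)$
restricts on $U$ to an element of $H$. Thus
$$
\dim\Phi(M)=\dim H+\hom(M',X),\qquad
\dim\Phi(N)\leq\dim H+\hom(N',X).
$$
It remains to show that $\dim\Phi(M)\leq\dim\Phi(N)$. By Lemma
\ref{prelim}(c), it suffices to find $Z\in\cR$ with
$\Hom(F,Z)\cong\Phi(F)$ for $F=M,N$.

If $U$ is the projective at a vertex $v$, then $\Hom(U,F)=F_v$, and we
take the largest subrepresentation $Z\subset X$ with $Z_v\subset H$.
Otherwise, let $\lambda_1,\ldots,\lambda_m$ be a basis of the annihilator
of $H$ in $\Hom(U,X)^*\cong\Ext(X,\tau U)$. These classes define an
extension
$$
0\to(\tau U)^m\to Z\to X\to0 .
$$
For $F=M,N$ we have $\Hom(F,\tau U)\cong\Ext(U,F)^*=0$. So $\Hom(F,Z)$ is
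the kernel of the connecting map $\Hom(F,X)\to\Ext(F,\tau U)^m$. By the
naturality of (\ref{AR}), this map sends $\varphi$ to the functionals
$g\mapsto\lambda_i(\varphi g)$ on $\Hom(U,F)$. Its kernel is $\Phi(F)$, as
required.

\medskip\noindent{\sc step 3}: {\it $f$ is an isomorphism onto $M|L$.}
Let $X$ be the line in which all three flags jump at the first step. Then
$\hom(F,X)=\dim F$. Step 2 gives $\dim L\geq\dim U$, so $f$ is injective
on $V(U)$ and $\dim M'=\dim N'$. Now change $X$ so that one flag
$G_\bullet$ jumps at step $i+1$ instead. Then
$\hom(F,X)=\dim V(F)/G_i(F)$. Step 2 gives $\dim G_i(M')\geq\dim G_i(N')$,
that is,
$$
\dim(G_i(M)\cap L)\leq\dim G_i(U).
$$
Hence $f(G_i(U))=G_i(M)\cap L$ for every term of every flag.

So $M|L\cong U$, and $M'$ has the same type as $N'$. Step 2 and Lemma
\ref{prelim}(c) now give $N'\lhom M'$. \pfover

\pf{Proof of Lemma \ref{chain3}}
Lemmas \ref{sink} and \ref{quotient}, with induction on $\dim N$, give a
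filtration $(L_i)$ of $M$ with indecomposable factors $U_1,\ldots,U_m$ and
$N\cong\bigoplus U_i$.

Suppose $N\not\cong M$. Let $i$ be least with
$M|L_i\not\cong U_1\oplus\cdots\oplus U_i$. Then $M|L_i$ is a nonsplit
extension of $U_i$ by $\bigoplus_{j<i}U_j$, so its class has a nonzero
component $\xi\in\Ext(U_i,U_j)$ for some $j<i$. The middle term $E$ of
$\xi$ is the quotient of $M|L_i$ by the $U_l$ with $l<i$, $l\neq j$. Thus
$M$ has a filtration whose factors are $E$ and the $U_l$ with $l\neq i,j$.
Their direct sum $\tilde N$ is the result of the move along $\xi$, and
$\tilde N\lhom M$ by Lemmas \ref{chain1} and \ref{chain2}.

A move goes strictly up in the degeneration order, since a nonsplit
extension is not isomorphic to the split one. There are finitely many
orbits, so by repeating this step we reach $M$. \pfover

\section{Small test objects}\label{small}

We now prove Lemma \ref{chain4}. In the Dynkin classes there is nothing to
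do. By Gabriel's theorem, the dimension of an indecomposable is at most
the central coefficient of the highest root, and this coefficient is $h$.

In the other classes $p=2$, and one flag $G_\bullet$ has a small step
$$
\omega(F)=G_s/G_{s-1},\qquad w=\dim\omega(M)=\dim\omega(N).
$$
In class $\mathsf S$ we have $G=A$ and $w=1$; in $\Ea$, $G=A$ and $w=2$;
in $\Eb$, $G=B$ and $w=1$. A configuration with $\omega=0$ is of class
$\mathsf A$ in the first two cases, and of class $\mathsf D$ in the third.
So we have the following \cite[Thm.~2.4]{mwz}.
\begin{itemize}
\item[$(*)$] An indecomposable $X\in\cF$ with $\omega(X)=0$ has dimension
$1$, except that in class $\Eb$ it may be a plane in which each of
$A_\bullet$, $B_\bullet$ contains a line.
\end{itemize}

Assume $N\lrk M$, and put $\delta(Y)=\hom(Y,N)-\hom(Y,M)$. By Lemma
\ref{prelim}(a), $\delta(Y)\geq0$ for every $Y\in\cR$ whose central space
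has dimension at most $h$. Fix any $Y\in\cF$ and put $K=\omega(Y)$. We must
show that $\delta(Y)\geq0$.

\subsection{A formula for $\hom(Y,F)$}

We first remove the small step from $Y$, obtaining an object $X\in\cR$.

\medskip\noindent{\sc case} $s=1$.
Let $P$ be the projective at the vertex $G_1$, so that
$\Hom(P,F)=\omega(F)$. The evaluation map is injective, and defines $X$:
$$
0\to P\otimes K\to Y\to X\to0 .
$$
Each indecomposable summand of $X$ is either peripheral or as in $(*)$.
Put $D(X)=\Ext(X,P)$, and let $y\in D(X)\otimes K$ be the class of this
sequence.

Let $G',G''$ be the vertices next to the center on the other two arms. If
$J_v$ denotes the injective at $v$, then $P$ has the resolution
$0\to P\to J_V\to J_{G'}\oplus J_{G''}\to0$. Therefore
\begin{equation}\label{D}
D(X)^*=\ker\big(X_{G'}\oplus X_{G''}\to X_V\big).
\end{equation}
A peripheral indecomposable is an interval on one arm. By this and $(*)$,
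$\dim D\leq1$ on each indecomposable summand of $X$.

\medskip\noindent{\sc case} $s\geq2$.
Let $S$ be the simple representation at the vertex $G_{s-1}$. For
$F\in\cF$ we have $\Hom(S,F)=0$ and $\Ext(S,F)=\omega(F)$. Let $X\in\cF$ be
obtained from $Y$ by enlarging $G_{s-1}$ to $G_s$. Then $\omega(X)=0$, and
$$
0\to Y\to X\to S\otimes K\to0
$$
is exact. Put $D(X)=\Hom(X,S)$, and let $y\in D(X)\otimes K$ be the
quotient map. Since $D(X)^*=G_{s-1}(X)/G_{s-2}(X)$, again $(*)$ shows that
$\dim D\leq1$ on each indecomposable summand of $X$.

\medskip
In both cases, composition gives a pairing
$\omega(F)\times D(X)\to\Ext(X,F)$. For $F\in\cF$ there is an exact sequence
\begin{equation}\label{les}
0\to\Hom(X,F)\to\Hom(Y,F)\to\Hom_\kk(K,\omega(F))\to\Ext(X,F),
\end{equation}
whose last map is given by pairing with $y$.

Decompose $X=\bigoplus_\alpha X_\alpha$ into indecomposables. Choose
$\varepsilon_\alpha$ spanning $D(X_\alpha)$, possibly zero, and write
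$y=\sum\varepsilon_\alpha\otimes y_\alpha$ with $y_\alpha\in K$. Let
$\Omega_\alpha(F)\subset\omega(F)$ be the subspace of vectors whose pairing
with $\varepsilon_\alpha$ vanishes. For any family $\Omega=(\Omega_\alpha)$
of subspaces of a vector space $\omega$, put
$$
\Psi(\Omega)=\{\psi\in\Hom_\kk(K,\omega)\mid
\psi(y_\alpha)\in\Omega_\alpha\ \text{for all }\alpha\}.
$$
Then (\ref{les}) says that
\begin{equation}\label{formula}
\hom(Y,F)=\sum_\alpha\hom(X_\alpha,F)+\dim\Psi(\Omega(F)).
\end{equation}

\subsection{The small inequalities}

Put $\delta_\alpha=\delta(X_\alpha)$, so that $\delta_\alpha\geq0$. Let
$\Lambda$ be a nonempty set of at most $w$ indices, all with
$\varepsilon_\alpha\neq0$. The element
$\sum_{\alpha\in\Lambda}\varepsilon_\alpha$ defines an object $Y_\Lambda$.
For $s=1$ it is an extension of $\bigoplus_{\alpha\in\Lambda}X_\alpha$ by
$P$. For $s\geq2$ it is the kernel of a surjection from this sum to $S$.
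By $(*)$, the central space of $Y_\Lambda$ has dimension at most $1+1$ in
class $\mathsf S$, at most $1+1+1$ in $\Ea$, and at most $2+1$ in $\Eb$.
So $\delta(Y_\Lambda)\geq0$. Formula (\ref{formula}) holds for $Y_\Lambda$,
with $K=\kk$ and all $y_\alpha=1$, and gives
\begin{equation}\label{tests}
\dim\bigcap_{\alpha\in\Lambda}\Omega_\alpha(M)\ \leq\
\dim\bigcap_{\alpha\in\Lambda}\Omega_\alpha(N)
+\sum_{\alpha\in\Lambda}\delta_\alpha .
\end{equation}

In class $\Ea$ we need one more fact.

\begin{lemma}\label{three}
In class $\Ea$, at most three distinct lines occur among the subspaces
$\Omega_\alpha(M)$ of the plane $\omega(M)$.
\end{lemma}

\pf{Proof}
It suffices to cover the $\Omega_\alpha(M)$ with $\varepsilon_\alpha\neq0$
by three chains. Write $A=A_1$.

If $s=2$, then $Y_{\{\alpha\}}$ is a line with $A=0$, so
$\Hom(Y_{\{\alpha\}},M)=B_i\cap C_j$ for some $1\leq i\leq3$ and some $j$.
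By (\ref{les}), $\Omega_\alpha(M)$ is the image of $B_i\cap C_j$ in $V/A$.

If $s=1$, then (\ref{D}) shows that $X_\alpha$ is either a line lying in
$B_2\cap C_{r-1}$, or an interval ending at $B_2$ or at $C_{r-1}$. In each
case it has a projective resolution
$$
0\to P_V\to P_{B_i}\oplus P_{C_j}\to X_\alpha\to0,
\qquad 0\leq i\leq2,\quad 0\leq j\leq r-1,
$$
where $P_{B_0}=P_{C_0}=0$. So $\Ext(X_\alpha,M)=V/(B_i+C_j)$, and
$\Omega_\alpha(M)=A\cap(B_i+C_j)$.

In both cases $i$ takes three values, and each gives a chain. \pfover

\subsection{Conclusion}

\pf{Proof of Lemma \ref{chain4}}
Identify $\omega(M)$ and $\omega(N)$ with $\kk^w$. We construct subspaces
$\Omega'_\alpha\subset\kk^w$ such that:
\begin{itemize}
\item[(1)] the family $\Omega'$ lies in the closure of the $\GL_w$-orbit of
$\Omega(M)$;
\item[(2)] $\Omega'_\alpha\cap\Omega_\alpha(N)$ has codimension at most
$\delta_\alpha$ in $\Omega'_\alpha$, for every $\alpha$.
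\end{itemize}
If $\Omega_\alpha(M)$ is $0$ or $\kk^w$, put
$\Omega'_\alpha=\Omega_\alpha(M)$. Then (2) is trivial when
$\varepsilon_\alpha=0$, and otherwise follows from (\ref{tests}) with
$\Lambda=\{\alpha\}$. This finishes the construction when $w=1$.

Let $w=2$, and let $\ell$ be a line occurring among the
$\Omega_\alpha(M)$. Consider the indices with $\Omega_\alpha(M)=\ell$ and
$\delta_\alpha=0$. By (\ref{tests}), their subspaces $\Omega_\alpha(N)$ are
nonzero, and any two have nonzero intersection. As they lie in a plane,
they all contain a common line $\ell'$. (If there are no such indices,
take any line.) Put $\Omega'_\alpha=\ell'$ for every $\alpha$ with
$\Omega_\alpha(M)=\ell$. Condition (2) holds for $\delta_\alpha=0$ by the
choice of $\ell'$, and is automatic for $\delta_\alpha\geq1$. Condition (1)
follows from Lemma \ref{three}, because a tuple of at most three distinct
points of $\mathbb P^1$ has a dense $\GL_2$-orbit.

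By (1) and semicontinuity, $\dim\Psi(\Omega(M))\leq\dim\Psi(\Omega')$. By
(2), the subspace $\Psi(\Omega')\cap\Psi(\Omega(N))$ has codimension at most
$\sum\delta_\alpha$ in $\Psi(\Omega')$. Hence
$$
\dim\Psi(\Omega(M))\leq\dim\Psi(\Omega(N))+\sum_\alpha\delta_\alpha .
$$
By (\ref{formula}), this is $\delta(Y)\geq0$. \pfover

This completes the proof of the Rank and Move Theorems.

\pf{Proof of the Corollary}
All the listed numbers have the form $\hom(Y,F)$, so the inequalities are
necessary. The proof above used only the inequalities for the $X_\alpha$
and $Y_\Lambda$. We check that these are on the list. In all three cases
$s\geq2$.

(a) Here $X_\alpha$ is a line contained in $A$, and it gives $r^A_{ij}$.
The objects $Y_{\{\alpha\}}$ and $Y_{\{\alpha,\beta\}}$ give $r_{ij}$ and
$r_{ij,kl}$.

(b) Here $X_\alpha$ has $B_1=B_2$, and it gives a $\mathsf D$-number of
$(A,B_1,C_\bullet)$. The object $Y_{\{\alpha\}}$ is $X_\alpha$ with $B_1$
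replaced by $0$. It gives a $\mathsf D$-number of $(A,B_2,C_\bullet)$.

(c) Here $X_\alpha$ has $B_2=V$, and it gives a $\mathsf D$-number of the
restriction to $B_2$. The object $Y_{\{\alpha\}}$ is $X_\alpha$ with $B_2$
replaced by $B_1$. It gives a $\mathsf D$-number of $(A,B_1,C_\bullet)$.
\pfover

\section{Minimality}\label{minimality}

We write $\leq$ for the common order. Consider a move on
$N=U\oplus W\oplus R$ along $\xi\in\Ext(W,U)$, with result $M$. The long
exact sequences give
\begin{equation}\label{defect}
\delta_\xi(X)=\dim\big(\xi\circ\Hom(X,W)\big),\qquad
\delta^*_\xi(X)=\dim\big(\Hom(U,X)\circ\xi\big).
\end{equation}
By (F3), therefore,
$$
\delta_\xi(W)=\delta^*_\xi(U)=1,\qquad \delta_\xi(U)=\delta^*_\xi(W)=0 .
$$
Also $\hom(X,M)=\hom(X,N)-\delta_\xi(X)$ and
$\hom(M,X)=\hom(N,X)-\delta^*_\xi(X)$. Let $M'$ be the result of a second
move on $N$, along $\eta$. The Rank Theorem and Lemmas \ref{chain2} and
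\ref{prelim}(c) show that
\begin{equation}\label{compare}
M'\leq M\quad\Longleftrightarrow\quad\delta_\eta\leq\delta_\xi
\quad\Longleftrightarrow\quad\delta^*_\eta\leq\delta^*_\xi .
\end{equation}
Here the inequalities are on all of $\cF$, but it is enough to check the
middle one on test objects.

\pf{Proof of the Minimality Theorem}
Suppose that $M$ covers $N$. By the Move Theorem, $M$ is the result of a
single move, along some $\xi$. We show that this move is simple.

If $\eta$ is as in (i), then its result satisfies $N<M'\leq M$ by
(\ref{compare}). So $M'\cong M$ and $\delta_\eta=\delta_\xi$.

For (ii), let $X$ be an indecomposable summand of $R$ with
$\delta_\xi(X)>0$. Choose $g:X\to W$ with $\eta=\xi g\neq0$. This class
defines a move on the summands $U,X$, and $\delta_\eta\leq\delta_\xi$ by
(\ref{defect}). Again $M'\cong M$, so $\delta_\eta(W)=\delta_\xi(W)=1$.
Thus $\xi gg'\neq0$ for some $g':W\to X$. Then $gg'$ is a nonzero element
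of $\End(W)=\kk$, so $W$ is a summand of $X$, and $X\cong W$.

Similarly, suppose $\delta^*_\xi(X)>0$. Choose $g:U\to X$ with
$\eta=g\xi\neq0$. Then $\delta^*_\eta\leq\delta^*_\xi$, so $M'\cong M$ and
$\delta^*_\eta(U)=1$. Thus $g'g\xi\neq0$ for some $g':X\to U$, and
$X\cong U$.

Conversely, suppose the move along $\xi$ is simple, and let $N<M'\leq M$.
We must show that $M'\cong M$. By the Move Theorem, we may assume that $M'$
is the result of a single move on $N$, along some $\eta\in\Ext(W',U')$. By
(\ref{compare}),
$$
\delta_\xi(W')\geq\delta_\eta(W')=1,\qquad
\delta^*_\xi(U')\geq\delta^*_\eta(U')=1 .
$$
Now $W'$ and $U'$ are summands of $U\oplus W\oplus R$, and
$\delta_\xi(U)=\delta^*_\xi(W)=0$. So (ii) forces $W'\cong W$ and
$U'\cong U$. Then (i) gives $\delta_\eta=\delta_\xi$ on test objects, and
$M'\cong M$ by (\ref{compare}). \pfover

\end{document}
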